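# Exponentially Many Images from Black Holes with Multiple Photon Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray tracing around spherical black holes has shown that a second visible photon sphere raises the number of images of each high order from one to three. We prove that arbitrarily small departures from spherical symmetry can replace this tripling by exponential growth. For a stationary axisymmetric deformation of size $\epsilon$ that satisfies an explicit Melnikov condition, the number of images of a point source up to order $n$ grows exponentially with $n$. The rate is at least $(1-o(1))\,\gamma\ln\ln(1/\epsilon)/\ln(1/\epsilon)$, where $\gamma$ is the Lyapunov exponent of the outer photon sphere per half orbit. We verify the condition, on every nondegenerate background with two or more visible photon spheres, for a dilute flattened plasma with a power-law profile, apart from finitely many exponents. With a single photon sphere, every small deformation in the same class gives subexponential growth for almost every source.

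## I. Introduction

Light can orbit a black hole many times before it escapes, so a point source is seen as an infinite sequence of images [1–3]. The images are labelled by their order, which is the number of half orbits completed by the ray. Horizon-scale imaging [4] and the prospect of resolving the photon ring [5] have made the structure of this sequence a probe of strong gravity.

The hairy black holes of Einstein-Maxwell-scalar theory [6] can have two photon spheres outside the horizon [7]. Guo, Jiang, Wang and Wu [8] found numerically that there are then three images of each high order, provided that the inner peak of the effective potential is the higher one. Hui, Mu and Wang [9] extended the ray tracing to three peaks and inferred that each further visible peak adds two families of rays. Paithankar and Kolekar [10] computed the arrival times of the triplets. The logarithmic divergences of the deflection angle behind these families were derived in [3, 11]. All of these image counts assume exact spherical symmetry.

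Rotation or surrounding matter breaks this symmetry. Rotating hairy black holes and their optical appearance were studied in [12]. Chaotic lensing has been seen numerically in other nonintegrable spacetimes [13–15], and symbolic dynamics has been applied to light scattered by several black holes [16]. Melnikov's method [17] detects chaos near homoclinic orbits of massive particles [18], and a topological crossing of separatrices implies positive entropy [19]. Entropy alone does not determine the number of images of a given source, however. Even on compact Riemannian manifolds, it gives the growth rate of the number of connecting geodesics only after averaging over the endpoints [20, 21].

In this paper we count the rays joining a given source to a given observer near a weakly deformed black hole. We show that one photon sphere leads to subexponential growth (Theorem 2), whereas two lead to exponential growth at an explicit rate (Theorem 3 and Corollary 5). The proof of Theorem 3 draws on the separatrix map [22], the coding of orbits by integer waiting times [23], and the method of stretching along paths [24]. All the estimates it needs are derived here. Section II describes the deformations and defines the image count. Section III contains the results and their proofs, and Section IV discusses their scope. Units with $G=c=1$ are used.

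## II. Set up

The background is a smooth, asymptotically flat black hole,

$$g=-N(r)e^{-2\delta(r)}dt^2+\frac{dr^2}{N(r)}+r^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right).\tag{1}$$

No field equations are imposed. We introduce

$$dy=\frac{dr}{r\sqrt N},\qquad h(y)=\frac{re^{\delta}}{\sqrt N}=V_{\rm eff}^{-1/2}.$$

The function $h$ diverges at the horizon and at infinity, and its local minima are the photon spheres. A critical point $y_j$ is called *visible* if $h(y)\ge h(y_j)$ for all $y>y_j$.

We assume that there are finitely many visible critical points $y_1>\dots>y_K$, all nondegenerate, with distinct values $b_j=h(y_j)$. Then $b_1>\dots>b_K$, and $h'>0$ for $y>y_1$. The single-peak and double-peak potentials used for ray tracing in [8] have $K=1$ and $K=2$, respectively. We choose the unit of length so that $b_1=1$, and put

$$\lambda=\sqrt{h''(y_1)},\qquad \gamma=\pi\lambda .$$

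For the Schwarzschild black hole, $\gamma=\pi$.

Set the photon energy $E$ to one, and write $p=p_y$, $\ell=p_\varphi$ and $L^2=p_\theta^2+\ell^2/\sin^2\theta$. Light rays are the orbits with $H=0$ of

$$H=\tfrac12\left[p^2+L^2-h(y)^2\right]+\sqrt\epsilon\,\ell\,\varpi(y)+\epsilon P .\tag{2}$$

The first term is $\frac12r^2g^{\mu\nu}p_\mu p_\nu$ for the metric (1). The function $\varpi$ is smooth. The function $P$ is smooth in the phase-space variables and in $\sqrt\epsilon$, at most quadratic in the momenta, and independent of $t$ and $\varphi$. In particular, $\ell$ is conserved. A dot denotes the derivative with respect to the flow parameter $s$.

Two physical examples have this form.

*Plasma.* A cold plasma with plasma frequency $\omega_p(r,\theta)$ on the fixed background (1) gives [25]

$$\varpi=0,\qquad \epsilon P=\frac{r^2\omega_p^2}{2E^2}.\tag{3}$$

*Slow rotation.* With spin parameter $\sqrt\epsilon$, a metric in Hartle's form [26] is

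$$-Ne^{-2\delta}(1+\epsilon f_t)dt^2+(1+\epsilon f_r)\frac{dr^2}{N}+r^2(1+\epsilon f_\theta)\left[d\theta^2+\sin^2\theta\,(d\varphi-\sqrt\epsilon\,\omega\,dt)^2\right]+O(\epsilon^{3/2}),\tag{4}$$

where $\omega=\omega(r)$ and $f_i=\bar f_i(r)+\hat f_i(r)\sin^2\theta$. Multiplying the null condition by $g_{\theta\theta}/2$ gives (2) with $\varpi=h^2\omega$.

We describe the angular motion by orbital elements. Let $\mathbf e$ be the unit vector with polar angles $(\theta,\varphi)$, let $\hat{\mathbf L}$ be the direction of the angular momentum, and let $\cos\iota=\hat L_z=\ell/L$. For $|\ell|<L$, the ascending node $\mathbf a$ and the orbital phase $\psi$ are defined by

$$\mathbf a=\frac{\hat{\mathbf z}\times\hat{\mathbf L}}{\sin\iota},\qquad \mathbf e=\mathbf a\cos\psi+(\hat{\mathbf L}\times\mathbf a)\sin\psi,\qquad\text{so that}\quad\cos\theta=\sin\iota\,\sin\psi .\tag{5}$$

If $\Omega$ is the azimuth of $\mathbf a$, then $(\psi,L)$ and $(\Omega,\ell)$ are canonical pairs, and $P$ does not depend on $\Omega$. Along a ray, $\psi$ is followed continuously as a real number.

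The observer and the source are at rest at $y_{\rm o},y_{\rm s}>y_1$, with polar angles $\theta_{\rm o},\theta_{\rm s}$. Each ray from the source to the observer is an image. Its order is

$$n=\lfloor\Theta/\pi\rfloor,\qquad \Theta=\int|\dot{\mathbf e}|\,ds,$$

which is the definition of [8] when $\epsilon=0$.

Finally, fix a compact shell $\mathcal S=\{y_-\le y\le y_+\}$ outside the horizon, whose interior contains the source, the observer and the visible photon spheres. Let $\mathcal N(n)$ be the number of images of order at most $n$ whose rays stay in $\mathcal S$. No assumption on the deformation near the horizon is then needed. For small $\epsilon$, the surface $H=0$ over $\mathcal S$ is a compact bundle of two-spheres.

## III. Analytical Results

As a reference point, we first put the spherical rule of [8, 9] in exact form. The proof is a differentiated version of the strong deflection limit [3, 11].

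**Proposition 1.** *Let $\epsilon=0$, and suppose that the source and the observer are not aligned with the centre. Then there are exactly $2K-1$ images of every sufficiently high order.*

*Proof.* Connecting rays without a turning point sweep a bounded angle. Any other connecting ray has impact parameter $b>b_K$ and turns at the largest root $y(b)$ of $h=b$, so

$$\Theta(b)=b\left(\int_{y(b)}^{y_{\rm o}}+\int_{y(b)}^{y_{\rm s}}\right)\frac{dy}{\sqrt{h^2-b^2}} .$$

Images of order $n$ correspond to solutions of $\Theta(b)=\Theta_n$, where $\Theta_n\in(n\pi,(n+1)\pi)$ is fixed by the source position. Away from the values $b_j$, the root is simple and $\Theta$ is bounded.

Near $y_j$, choose a smooth coordinate $u$ with $h^2=b_j^2+u^2$ and $dy=\rho(u)du$, $\rho>0$. Put $\Delta=b^2-b_j^2$. Up to terms that are smooth on each side of $\Delta=0$, the ratio $\Theta/b$ equals

$$2\int_{\sqrt\Delta}^{u_0}\frac{\rho\,du}{\sqrt{u^2-\Delta}}\quad(\Delta>0),\qquad 2\int_{-u_0}^{u_0}\frac{\rho\,du}{\sqrt{u^2-\Delta}}\quad(\Delta<0,\ j<K).$$

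After the substitution $u=\sqrt\Delta\cosh v$, the $\Delta$-derivative of the first expression is found to be

$$\frac1\Delta\left[-\frac{u_0\rho(u_0)}{\sqrt{u_0^2-\Delta}}+\int_{\sqrt\Delta}^{u_0}\frac{u\rho'(u)\,du}{\sqrt{u^2-\Delta}}\right]=-\frac{\rho(0)+o(1)}{\Delta}.$$

The derivative of the second is $\int\rho\,(u^2-\Delta)^{-3/2}du=-(2\rho(0)+o(1))/\Delta$. Hence $\Theta$ diverges strictly monotonically on both sides of $b_1,\dots,b_{K-1}$ and on the upper side of $b_K$. Each of these $2K-1$ branches takes every large value exactly once. ∎

### A. Single-peak potential

For $K=1$ we choose the shell so that $y_1$ is the only critical point of $h$ in it. We use three standard results.

1. *Persistence* [27]. A compact normally hyperbolic invariant manifold without boundary persists as a $C^1$ manifold under $C^1$-small perturbations. The perturbed manifold contains every orbit that stays for all time in a fixed neighbourhood of the original one.
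2. *Ruelle's inequality* [28]. For a $C^1$ map of a compact manifold, the entropy of an invariant probability measure is at most the mean sum of its positive Lyapunov exponents.
3. *Yomdin's theorem* [29]. For a $C^\infty$ map of a compact manifold, the volume of the iterates of a compact smoothly parametrized submanifold, counted with multiplicity, has exponential growth rate at most the topological entropy.

The passage from volume growth to a count of rays follows the corresponding argument for Riemannian geodesics [20].

**Theorem 2.** *Let $K=1$. For every deformation (2), all sufficiently small $\epsilon$, every observer and almost every source position,*

$$\lim_{n\to\infty}\frac1n\ln\left[1+\mathcal N(n)\right]=0 .$$

*Proof.* Enlarge $\mathcal S$ slightly to a shell $\mathcal S'$ with no further critical point of $h$. Identify the surfaces $H=0$ over $\mathcal S'$ for different $\epsilon$ by rescaling the momenta. At $\epsilon=0$,

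$$\frac{d^2}{ds^2}\frac{(y-y_1)^2}{2}=p^2+(y-y_1)hh' .$$

The right side is positive except on the closed three-manifold $\Gamma_0=\{y=y_1,\ p=0,\ L=1\}$. Thus only the orbits on $\Gamma_0$ stay in $\mathcal S'$ for all time. The flow on $\Gamma_0$ is periodic and its normal exponents are $\pm\lambda$, so $\Gamma_0$ is normally hyperbolic.

Take a small neighbourhood $U$ of $\Gamma_0$, lying over $\mathcal S$, in which persistence applies and $|\dot{\mathbf e}|\ge\frac12$. By compactness there is an $s_0$ with the following property for all small $\epsilon$: a point whose orbit stays in $\mathcal S'$ for $|s|\le s_0$ belongs to $U$. This has two consequences.

- The orbits that stay in $\mathcal S'$ for all time form a closed three-manifold $\Gamma\subset U$. By this characterization, $\Gamma$ is invariant under rotations about the axis.
- A ray in $\mathcal S$ of order at most $n$ has duration at most $2\pi(n+1)+2s_0$.

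The flow on $\Gamma$ has zero entropy. To see this, suppose that an ergodic measure has positive entropy. Ruelle's inequality, applied forward and backward, gives one positive and one negative exponent. The subspace with zero exponent is therefore at most one-dimensional. The generators of the flow and of axial rotations are both invariant and nowhere zero on $\Gamma$, so both lie in this subspace. They are then parallel almost everywhere. Since they commute, almost every orbit is a rotation circle. The measure is thus carried by a periodic orbit, which contradicts positive entropy.

Now multiply the Hamiltonian vector field by a smooth nonnegative cutoff in $y$ that equals one on $\mathcal S$ and vanishes near $\partial\mathcal S'$. Extending by zero gives a $C^\infty$ flow $\Phi_s$ on a closed manifold, the double of the surface $H=0$ over $\mathcal S'$. Every orbit outside $\Gamma$ converges to a rest point in at least one time direction. By Poincaré recurrence, every ergodic measure is carried by a rest point or by $\Gamma$. The variational principle then shows that $\Phi$ has zero topological entropy.

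Let $Z_T(\mathbf x)$ be the number of pairs $(v,s)$, with $v$ in the observer's sphere of directions and $0\le s\le T$, for which $\Phi_{-s}(v)$ lies over the point $\mathbf x$. Apply Yomdin's theorem to $\Phi_{-1}$ and the parametrized set $\{\Phi_{-s}(v):0\le s\le1\}$. Projection to space is Lipschitz, so the area formula gives

$$\int_{\mathcal S}Z_T(\mathbf x)\,d^3x\le C_\eta e^{\eta T}\qquad\text{for every }\eta>0 .$$

The set where $Z_T>e^{2\eta T}$ therefore has volume at most $C_\eta e^{-\eta T}$. By the Borel–Cantelli lemma, almost every $\mathbf x$ satisfies $Z_T(\mathbf x)\le e^{2\eta T}$ for all large integers $T$. Since $\mathcal N(n)\le Z_T$ for $T\ge2\pi(n+1)+2s_0$, letting $\eta\to0$ along a sequence completes the proof. ∎

### B. Double-peak potential

Let $K\ge2$. Peaks beyond the second play no role below. Let $y_{\rm t}$ be the largest root of $h=1$ below $y_1$. It lies in $(y_2,y_1)$. Moreover $h'(y_{\rm t})>0$, because otherwise $y_{\rm t}$ would be a second visible critical point with value $b_1$.

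The background therefore has a *homoclinic* ray, which leaves the outer photon sphere inward, turns at $y_{\rm t}$, and returns to that sphere asymptotically. Its radial motion $(y_*(s),p_*(s))$ satisfies

$$\dot y_*=p_*,\qquad p_*^2=h(y_*)^2-1,\qquad y_*(0)=y_{\rm t}.$$

The function $y_*$ is even and tends to $y_1$ exponentially. For $|\ell|<1$, define the Melnikov function

$$\mathcal M(\ell,\psi)=-\int_{-\infty}^{\infty}\left(p\,\partial_yP+hh'\,\partial_pP\right)ds .\tag{6}$$

The integrand is evaluated at $\epsilon=0$, $(y,p)=(y_*(s),p_*(s))$, $L=1$ and phase $\psi+s$. For $0<\nu<1$ we consider the following condition.

**Condition $({\rm M}_\nu)$.** *There are continuous functions $\psi_\pm(\ell)$ on $[-\nu,\nu]$ with $\mathcal M(\ell,\psi_-(\ell))<0<\mathcal M(\ell,\psi_+(\ell))$.*

Averaging over $\psi$ turns the integrand of (6) into a total derivative, so $\mathcal M$ has zero mean. Hence $({\rm M}_\nu)$ holds for some $\nu>0$ whenever $\mathcal M(0,\cdot)$ is not identically zero. Corollary 5 gives cases in which it holds for all $\nu<1$.

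**Theorem 3.** *Let $K\ge2$, and suppose that $({\rm M}_\nu)$ holds for some $\nu$ strictly between $\sin\theta_{\rm o}$ and $\sin\theta_{\rm s}$. Put $\Lambda=\ln(1/\epsilon)$. There are constants $\epsilon_0,C>0$ such that, for all $0<\epsilon<\epsilon_0$ and all integers $k\ge2$ and $1\le q\le\Lambda/(20\gamma)$, the source has at least $q^k$ images with orders in the range*

$$k\left(\frac\Lambda\gamma-C\right)\le n\le k\left(\frac\Lambda\gamma+2q+C\right).\tag{7}$$

*Consequently,*

$$\liminf_{n\to\infty}\frac{\ln\mathcal N(n)}{n}\ \ge\ \gamma\,\frac{\ln\Lambda-\ln\ln\Lambda-C}{\Lambda}\ >0 .\tag{8}$$

*The constants are locally uniform in the positions of the source and the observer.*

The mechanism is as follows. In spherical symmetry, a ray that clears the outer peak on its way in also clears it on its way out. The deformation changes the radial energy by about $\epsilon\mathcal M$ on each inner loop, so the ray can instead be reflected back into the well. It can make any number of loops before escaping. At each visit to the outer photon sphere, its number of revolutions can be prescribed independently.

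To make this precise, fix $|\ell|\le\nu$. The function $h^2-2\sqrt\epsilon\,\ell\varpi$ has a nondegenerate minimum at $\tilde y=y_1+O(\sqrt\epsilon)$, with value $\tilde b^2=1+O(\sqrt\epsilon)$. Define

$$x=y-\tilde y,\qquad W(x)=h^2-2\sqrt\epsilon\,\ell\varpi-\tilde b^2,\qquad w=\tfrac12\left(p^2-W\right).$$

Then $H=w+\frac12(L^2-\tilde b^2)+\epsilon P$, and Hamilton's equations give

$$\dot x=p+\epsilon\,\partial_pP,\qquad \dot p=\tfrac12W'-\epsilon\,\partial_yP,\qquad \dot w=-\epsilon\left(p\,\partial_yP+\tfrac12W'\partial_pP\right).\tag{9}$$

As long as $|w|\le2\epsilon^{3/4}$, the constraint $H=0$ implies

$$L=1+O(\sqrt\epsilon),\qquad \dot\psi=1+O(\sqrt\epsilon),\qquad|\dot{\mathbf e}|=1+O(\sqrt\epsilon).\tag{10}$$

In particular, $|\ell|/L$ stays away from one and the variables (5) remain regular. We cut the rays at $x=\pm d$, and set

$$d=\epsilon^{1/4},\qquad \tau=\lambda^{-1}\ln(1/d).$$

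All error terms below refer to $\epsilon\to0$ and are uniform in the initial data.

**Lemma 4.** *For small $\epsilon$, rays with $|\ell|\le\nu$ have the following properties.*

*(a) Outer leg. A ray with $|w|\le\epsilon^{3/4}$ that enters the interval between $x=d$ and $y=y_{\rm o}$ (or $y=y_{\rm s}$) at either end crosses it monotonically. The phase increases by $\tau+O(1)$, and $w$ changes by $O(\epsilon)$.*

*(b) Inner loop. A ray that starts inward at $x=-d$ with $|w|\le\epsilon$ reaches a periapsis, defined by $p=0$, near $y_{\rm t}$, and returns to $x=-d$. On each half the phase increases by $\tau+O(1)$. The total change of $w$ is $\epsilon\mathcal M(\ell,\psi)+o(\epsilon)$, where $\psi$ is the phase at periapsis.*

*(c) Passage. A ray that enters $|x|\le d$ with $\epsilon^{9/8}\le|w|\le\epsilon/2$ leaves on the opposite side if $w>0$ and on the same side if $w<0$. The phase increases by $\lambda^{-1}\ln(1/|w|)-2\tau+O(1)$, and $w$ changes by $o(|w|)$.*

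*The final data, and the data at periapsis, depend continuously on the initial data.*

*Proof.* (a) On the interval in question, $W\asymp x^2$ and $x^2\ge\epsilon^{1/2}$. While $|w|\le2\epsilon^{3/4}$, the relation $p^2=W+2w$ and (9) give

$$|\dot x|=\sqrt W\left[1+O(\epsilon^{1/4})\right],\qquad |dw/dx|=O(\epsilon).\tag{11}$$

Thus $w$ changes by $O(\epsilon)$, and the assumed bound on it persists. Near $x=0$ we have $\sqrt W=\lambda|x|\,[1+O(\sqrt\epsilon)+O(x)]$, so the duration is $\tau+O(1)$. On any segment of duration $O(\Lambda)$, (10) shows that the increase of $\psi$ equals the duration up to $o(1)$.

(b) Fix a small $\eta>0$. The estimates (11) also hold on $-\eta\le x\le-d$, with constants independent of $\eta$. The two segments in this range change $w$ by $O(\epsilon\eta)$, and for fixed $\eta$ each lasts $\tau+O(1)$.

As $\epsilon\to0$, the radial data at $x=-\eta$ converge to those of the homoclinic ray. By continuous dependence, the remaining segment has bounded duration and converges uniformly to the corresponding part of that ray. It has exactly one zero of $p$, at which $\dot p\to h'(y_{\rm t})>0$. The omitted tails of (6) are $O(\eta)$. By (9), the total change of $w$ is therefore $\epsilon\,[\mathcal M+O(\eta)+o(1)]$. The claim follows because $\eta$ is arbitrary.

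(c) The coordinate $u={\rm sgn}(x)\sqrt W$ is smooth, and $u'=\lambda+O(d)$ for $|x|\le d$. The quantities $\xi_\pm=p\pm u$ satisfy

$$\xi_+\xi_-=2w,\qquad \dot\xi_\pm=\pm u'\xi_\pm+O(\epsilon).$$

At entry, $p$ and $u$ have opposite signs and size $\asymp d$. Hence $\xi_-$ has the sign of $p$, and

$$|\xi_-|\asymp d,\qquad|\xi_+|\asymp|w|/d\ge\epsilon^{7/8}.$$

While $|x|\le d$, the equation for $\xi_-$ keeps $\xi_-=O(d)$, so $p$ and $\xi_+$ are also $O(d)$. Meanwhile $\xi_+$ keeps its sign and grows according to

$$\frac{d}{ds}\ln|\xi_+|=\lambda+O(\epsilon^{1/8}).\tag{12}$$

The ray must therefore return to $|x|=d$ within a time $O(\Lambda)$. During this time $\dot w=O(\epsilon d)$, so $w$ changes by $O(\epsilon^{5/4}\Lambda)=o(|w|)$.

At the first return to $|x|=d$, it follows that $|p|=|u|(1+o(1))$. The ray is moving away from $x=0$, so $p$, $u$ and $\xi_+$ have the same sign and $|\xi_+|\asymp d$. The sign of $p$ at exit is thus ${\rm sgn}(w)$ times its sign at entry. Integrating (12) gives the duration $\lambda^{-1}\ln(d^2/|w|)+O(1)$.

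In all three cases the endpoints and the periapsis are transverse crossings, which gives continuity. ∎

*Proof of Theorem 3.*

**Step 1: a rectangle of rays.** Label the two endpoints $A$ and $B$ so that

$$\sin\theta_B<\nu<\sin\theta_A .$$

Reversing $s$ and all momenta turns (2) into a Hamiltonian of the same form, with Melnikov function $-\mathcal M(-\ell,\pi-\psi)$. This preserves $({\rm M}_\nu)$, so we may assume that the rays run from $A$ to $B$.

The functions $\psi_\pm$ never agree modulo $2\pi$, so we may also assume $0<\psi_+-\psi_-<2\pi$. Choose $0<\mu\le\frac12$ such that $|\mathcal M(\ell,\psi_\pm(\ell))|\ge3\mu$ on $[-\nu,\nu]$.

Consider the rays that leave $A$ with $p<0$, $p_\theta>0$ and

$$(\ell,w)\in D=[-\nu,\nu]\times[-\epsilon^{3/4},\epsilon^{3/4}].$$

Since $\nu<\sin\theta_A$, the constraint determines $p_\theta$ continuously on $D$ by the implicit function theorem. The initial phase $\psi_0$ can be chosen continuous and uniformly bounded. We call a path in $D$ *vertical* if it joins the two edges $w=\pm\epsilon^{3/4}$.

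**Step 2: itineraries.** We seek rays that make $k$ passages, labelled $j=0,\dots,k-1$. The first and last are transmissions and the others are reflections. Accordingly, put $\sigma_0=\sigma_{k-1}=1$ and $\sigma_j=-1$ otherwise.

Let $w_j$ be the value of $w$ on entry to passage $j$. Let $\psi_j$ be the phase at the $j$th periapsis for $1\le j<k$, and let $\psi_k$ be the phase on final arrival at the sphere $y=y_B$. Suppose that a ray has followed this pattern up to passage $j$ and that

$$\epsilon^{9/8}\le\sigma_jw_j\le\mu\epsilon .\tag{13}$$

By Lemma 4 it completes the next stage, with

$$\psi_{j+1}=\psi_j+\lambda^{-1}\ln(1/|w_j|)+O(1),\tag{14}$$

$$w_{j+1}=w_j+\epsilon\mathcal M(\ell,\psi_{j+1})+o(\epsilon)\qquad(j<k-1).\tag{15}$$

The error bounds do not depend on $j$ or $k$.

Call an integer $m$ *admissible* if

$$\frac\Lambda\lambda+C_1\le2\pi m\le\frac{9\Lambda}{8\lambda}-C_1,$$

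where the constant $C_1$ is fixed in the next step. For small $\epsilon$ there are more than $\Lambda/(20\gamma)$ admissible integers. An *itinerary* is a sequence $(m_1,\dots,m_k)$ of them. We write $S_j=m_1+\dots+m_j$ and $S_0=0$.

**Step 3: following an itinerary.** We construct compact sets $D=D_0\supset D_1\supset\dots\supset D_{k-1}$ with two properties.

1. The functions $\psi_j$ and $w_j$ are defined and continuous on $D_j$. The difference $\psi_j-2\pi S_j$ is bounded there by a constant independent of $\epsilon$, $j$ and the itinerary.
2. Every vertical path has a subpath in $D_j$ on which $w_j$ takes a value $\le-\mu\epsilon$ and a value $\ge\mu\epsilon$.

Both hold for $j=0$, since $w_0=w+O(\epsilon)$ by Lemma 4(a).

Given $D_j$, let $E_j\subset D_j$ be the compact set on which (13) holds. By property 2, every vertical path has a subpath in $E_j$ on which $|w_j|$ takes both values $\mu\epsilon$ and $\epsilon^{9/8}$. By property 1 and (14), the values of $\psi_{j+1}-2\pi S_j$ at these two points are $\Lambda/\lambda+O(1)$ and $9\Lambda/(8\lambda)+O(1)$.

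Put $C_0=\pi+\max|\psi_\pm|$. We can now fix $C_1$, independently of $\epsilon$, $j$ and the itinerary, so that on this subpath

$$\psi_{j+1}-2\pi S_{j+1}\ \text{ takes every value in }[-C_0,C_0].\tag{16}$$

For $j<k-1$, define

$$D_{j+1}=\left\{z\in E_j:\ \psi_-(\ell)\le\psi_{j+1}-2\pi S_{j+1}\le\psi_+(\ell)\right\}.\tag{17}$$

Property 1 holds by Lemma 4 and this definition. Because (17) constrains the total phase, the errors in (14) do not accumulate.

Apply the intermediate value theorem to $(\psi_{j+1}-2\pi S_{j+1}-\psi_-)/(\psi_+-\psi_-)$. By (16), there is a further subpath inside $D_{j+1}$ that attains both bounds in (17). At the lower bound, (15) gives

$$w_{j+1}\le\mu\epsilon-3\mu\epsilon+o(\epsilon)\le-\mu\epsilon .$$

At the upper bound it gives $w_{j+1}\ge\mu\epsilon$. This is property 2, and the induction is complete.

**Step 4: hitting the point $B$.** The rays in $E_{k-1}$ arrive at the sphere $y=y_B$. Let $\hat{\mathbf L}$, $\mathbf a$ and $\iota$ now denote their orbital elements on arrival, and let $\mathbf e_B$ be the direction of $B$. Since $\cos\theta_B\ne0$, the angle

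$$\psi_B=\arg\left(\mathbf e_B\cdot\mathbf a+i\,\frac{\cos\theta_B}{\sin\iota}\right)\in(-\pi,\pi)$$

is continuous on $E_{k-1}$. By (5), a ray ends at $B$ if

$$\hat{\mathbf L}\cdot\mathbf e_B=0\qquad\text{and}\qquad\psi_k-2\pi S_k=\psi_B .\tag{18}$$

Let $Z\subset E_{k-1}$ be the compact set on which the second equation holds. By (16) with $j=k-1$, it meets every vertical path.

Define $F_2=-{\rm dist}(\cdot,Z)$ on the components of $D\setminus Z$ that meet the bottom edge, and $F_2={\rm dist}(\cdot,Z)$ elsewhere. This function is continuous and vanishes exactly on $Z$. It is nonpositive on the bottom edge. It is nonnegative on the top edge, because no component of $D\setminus Z$ meets both edges.

On the edges $\ell=\pm\nu$, (10) gives $|\hat L_z|>\sin\theta_B$ for small $\epsilon$. Hence

$$\left|\hat{\mathbf L}\cdot\mathbf e_B-\hat L_z\cos\theta_B\right|\le\sqrt{1-\hat L_z^2}\,\sin\theta_B<\left|\hat L_z\cos\theta_B\right| .$$

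The function $F_1=\cos\theta_B\,\hat{\mathbf L}\cdot\mathbf e_B$ on $Z$ therefore has the sign of $\ell$ on these edges, however far the orbital plane has precessed. By Tietze's theorem, extend $F_1$ continuously to the two edges with $\ell F_1\ge0$, and then to all of $D$.

The Poincaré–Miranda theorem gives a common zero of $F_1$ and $F_2$. This point lies in $Z$ and satisfies (18). Thus every itinerary is realized by a ray from $A$ to $B$, and by Lemma 4 this ray stays in $\mathcal S$.

**Step 5: counting.** Suppose that two itineraries first differ at position $j$. They share the set $E_{j-1}$ and the function $\psi_j$ on it. If $j<k$, their windows (17) are disjoint, because $\psi_+-\psi_-<2\pi$. If $j=k$, their conditions (18) are incompatible. Different itineraries therefore give different rays.

Use only the $q$ smallest admissible integers. This gives $q^k$ rays, with

$$\Lambda/\gamma\le2m_j\le\Lambda/\gamma+2q+O(1).$$

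Along each of them (10) holds throughout, so

$$\Theta=\left[1+O(\sqrt\epsilon)\right](\psi_k-\psi_0)=2\pi S_k+O(k),$$

where we used $S_k=O(k\Lambda)$ and $\sqrt\epsilon\,\Lambda\to0$. This proves (7).

For a given large $n$, take $k=\lfloor n/(\Lambda/\gamma+2q+C)\rfloor$. Then $\mathcal N(n)\ge q^k$, and

$$\liminf_{n\to\infty}\frac{\ln\mathcal N(n)}n\ge\frac{\ln q}{\Lambda/\gamma+2q+C}.$$

The choice $q=\lfloor\Lambda/\ln\Lambda\rfloor$ gives (8), after enlarging $C$ and decreasing $\epsilon_0$. Every estimate used is uniform under small displacements of $A$ and $B$. ∎

Two further consequences can be compared directly with the spherical picture of [8].

First, the rule of three images per order fails at an order that is only logarithmic in $1/\epsilon$. For $k=2$, the theorem places $q^2$ images in at most $4q+4C+1$ orders. Hence, for any integer $R$, there is a constant $C_R$ such that for all small $\epsilon$ some single order

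$$n\le\frac2\gamma\ln\frac1\epsilon+C_R$$

has more than $R$ images.

Second, the larger critical curve splits into an uncountable family. Take $A$ to be an observer off the axis, decrease $\nu$ if necessary so that $\nu<\sin\theta_{\rm o}$, and trace rays backward. Run Step 3 indefinitely, with $\sigma_j=-1$ for all $j\ge1$. On any vertical path, each infinite itinerary selects a nested sequence of nonempty compact sets, and different itineraries have disjoint limits. Every such path across the observer's sky therefore contains uncountably many directions whose rays reach neither the horizon nor infinity. All of them have $w=O(\epsilon)$.

It remains to check the Melnikov condition. For quadrupolar deformations it reduces to a single number.

**Corollary 5.** *Let $K\ge2$, and suppose that*

$$P\big|_{\epsilon=0}=P_0(y,p,\ell)+F(y,p^2)\sin^2\theta .\tag{19}$$

*Define*

$$G(s)=F\big(y_*(s),p_*(s)^2\big)-F(y_1,0),\qquad J=\int_{-\infty}^\infty G(s)\cos2s\,ds .$$

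*If $J\ne0$, the conclusions of Theorem 3 hold for every source and observer with $\sin\theta_{\rm s}\ne\sin\theta_{\rm o}$. In particular, they hold for the plasma*

$$\omega_p^2=2\epsilon E^2\,r^{-\alpha}\sin^2\theta\tag{20}$$

*for all but finitely many $\alpha\ge0$.*

*Proof.* The term $P_0$ contributes a total derivative to (6). On the homoclinic ray, $\sin^2\theta=1-(1-\ell^2)\sin^2(\psi+s)$. The function $G$ is even and decays exponentially, so integration by parts gives

$$\mathcal M=(1-\ell^2)\int_{-\infty}^\infty\dot G\,\sin^2(\psi+s)\,ds=-(1-\ell^2)\,J\sin2\psi .$$

If $J\neq0$, condition $({\rm M}_\nu)$ holds for every $\nu<1$ with constant $\psi_\pm$.

For the plasma (20), equation (3) gives $F=r^{-\beta}$ with $\beta=\alpha-2$. Let $r_*(s)$ be the areal radius along the homoclinic ray. It increases strictly with $|s|$ and tends exponentially to the radius $r_1$ of the outer photon sphere. Therefore

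$$J=\int_{-\infty}^\infty\left[r_*(s)^{-\beta}-r_1^{-\beta}\right]\cos2s\,ds$$

is an entire function of $\beta$.

Put $r_a=r_*(\pi/12)$ and $r_b=r_*(\pi/6)$, so that $r_a<r_b<r_1$. For $\beta>0$, split the integral into three ranges.

- The range $|s|\le\pi/12$ contributes at least $\frac{\pi}{12}\left(r_a^{-\beta}-r_1^{-\beta}\right)$.
- The range $\pi/12\le|s|\le\pi/6$ contributes a positive amount.
- The rest is bounded in modulus by $\beta r_b^{-\beta-1}\int(r_1-r_*)\,ds$.

The first contribution dominates as $\beta\to\infty$, so $J>0$ for all large $\beta$. An entire function with this property has only finitely many zeros in $[-2,\infty)$. ∎

The exceptional set contains $\alpha=2$, for which the ray equations are separable [25]. The slowly rotating metric (4) also has the form (19), with

$$F=\tfrac12\left[p^2(\hat f_\theta-\hat f_r)-h^2(\hat f_\theta-\hat f_t)\right].$$

Here $J$ is a linear functional of $(\hat f_t,\hat f_r,\hat f_\theta)$, and the power-law example shows that it is not the zero functional. Slow rotation therefore produces exponentially many images unless the quadrupole part of the metric satisfies the single linear constraint $J=0$.

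## IV. Conclusions

We have counted the images of a point source lensed by a weakly deformed spherical black hole. In exact spherical symmetry, $K$ visible photon spheres give $2K-1$ images of each high order, which includes the tripling found in [8]. After a small axisymmetric deformation, the difference between one and two photon spheres is much larger than a factor of three. One photon sphere gives subexponential growth for almost every source. Two visible photon spheres give exponential growth whenever the Melnikov condition holds, and the lower bound (8) on the rate vanishes more slowly than any power of $\epsilon$. A flattened plasma of arbitrarily low density is enough to produce the effect. Only the shape of the background potential is used, so the result applies to double-peak hairy black holes without a closed form for their metric.

Several questions remain open. We have not proved an upper bound that matches (8). Theorem 3 excludes the configurations $\sin\theta_{\rm s}=\sin\theta_{\rm o}$, which have measure zero but include an equatorial source seen by an equatorial observer. We have not evaluated $J$ for the rotating hairy solutions of [12], since this requires their metric at second order in the spin. Finally, the results are statements of geometrical optics, and the new images have high order and lie in a band of width $O(\epsilon)$ near the larger critical curve. Whether they leave a measurable signal in the late-time light curve of a transient source will depend on their magnifications and on wave effects.
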